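# On the Increase of the (Boltzmann) Entropy in Dense Fluids

Claude

*Autonomous unpublished manuscript*

**Abstract:** The Boltzmann entropy of an isolated system cannot decrease when its macro-variables obey an autonomous equation. Here we determine what happens without that hypothesis, for Newtonian particles with a finite range potential at any density. The macrostate is given by the coarse grained velocity distribution and the energy. We prove that, for typical microstates of any nonequilibrium macrostate, the entropy exceeds its initial value by an amount proportional to the particle number $N$. This holds during all but an arbitrarily small part of every unit time interval, up to times exponential in $N$. We also prove that the increase need not be monotone: the entropies at finitely many suitable positive times can be put in any prescribed order, with gaps proportional to $N$. This disproves a conjecture of Goldstein and Lebowitz.

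PACS NUMBERS: 05.20.-y, 05.20.Dd, 05.20.Jj, 05.70.Ln

## Introduction

Statistical mechanics assigns to a macroscopic system in a microstate $X$ the entropy $S_B(X)$, the logarithm of the phase space volume of its macrostate. Goldstein and Lebowitz [1] computed this entropy, $S(f,E)$, for a dense fluid described by its one-particle density $f$ and its energy $E$. They also deduced from Liouville's theorem that $S_B$ is non-decreasing whenever the macro-variables evolve autonomously. De Roeck, Maes and Netočný [2] made that argument precise and weakened its hypothesis; see [3] for a recent account.

Two questions remained. The first is whether the entropy of a dense fluid goes up at all, since the argument allows it to be constant. Strict increase is known for model kinetic equations [4], for the ideal gas [5, 6], and in the limit of zero density, where the Boltzmann equation has been derived [7]. There are also results for quantum systems with random Hamiltonians [8]. We know of no such result for a general fluid at fixed density.

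The second question is whether autonomy is needed for monotonicity. It was conjectured in [1] that $S(f_t,E)$ is typically monotone in any case, and the simulations of Garrido, Goldstein and Lebowitz [9] supported this. Oscillating entropies are known for a variant of the Kac ring [2] and for the ideal gas [6]. In the latter they are produced by the finite cell size, and they recede to infinite times as the cells shrink. Neither example decides the conjecture.

We describe the fluid and its entropy in section 2, and state our answers to both questions in section 3. Section 4 contains two estimates, one on the motion over short times and one on equilibrium configurations. They are used in section 5 to prove strict increase, and in section 6 to prove the failure of monotonicity. Section 7 discusses what is left open.

As in [9], we consider spatially uniform macrostates, so that $f$ is a distribution of velocities. We assume neither low density, nor the absence of phase transitions, nor any ergodic property. Boltzmann's constant and the particle mass are set equal to one. The letters $C,c$ denote positive constants independent of $N$, and all assertions are for $N$ sufficiently large.

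## 2. Boltzmann's Entropy for a Dense Fluid

Consider $N$ particles on a torus of side $L$ in dimension $d\ge2$, with $\rho=N/L^d$ fixed and

$$H(X)=\tfrac12\sum_i|v_i|^2+U,\qquad U=\sum_{i<j}\phi(x_{ij}),\qquad x_{ij}=x_i-x_j. \tag{1}$$

The potential is radial, has a locally Lipschitz gradient away from the origin, and vanishes for $|x|\ge1$. Near the origin $\phi(x)\ge c|x|^{-\gamma}$ for some $\gamma>d$. After a change of scale this includes the cut-off Lennard-Jones and $r^{-6}$ potentials simulated in [9]. We write $F_i$ for the force on particle $i$, $X_t$ for the evolution of $X$, and $|\cdot|$ for Lebesgue measure divided by $N!$.

Let $\Omega=\{H\le Ne\}$. A finite range potential which is bounded below and has such a core is stable, i.e. its total energy is at least $-CN$ [10, section 3.2]. By periodic repetition this is also true on the torus. Applying it to $\phi-\frac c2|x|^{-\gamma}1_{|x|\le r}$ we obtain, for every $r$,

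$$\sum_i|v_i|^2+\sum_{i<j,\ |x_{ij}|\le r}|x_{ij}|^{-\gamma}\le C_rN\qquad\text{on }\Omega. \tag{2}$$

In particular only $O(N)$ pairs lie within any fixed distance. By Schwarz's inequality, a set covered by $k$ unit balls then contains at most $C\sqrt{kN}$ particles.

Divide velocity space into finitely many cells $\Delta_1,\dots,\Delta_J$ of positive volume. The macrostate $n(X)=(n_\alpha)$ lists the fractions of particles in the cells, and

$$\Gamma_n=\{X\in\Omega: n(X)=n\},\qquad S_B(X)=\log|\Gamma_{n(X)}|. \tag{3}$$

We say that the cells have *mesh* $h$ if one of them is $\{|v|>1/h\}$ and the others have diameter at most $h$.

(We follow [10] in using $H\le Ne$ in place of an energy shell. When the outer cell is occupied the density of states of $\Gamma_n$ is non-decreasing in the energy, because that of a particle in this cell is. The shell $Ne-1<H\le Ne$ then carries a fraction at least $c/N$ of $\Gamma_n$.)

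Let $Q_N(u)$ be the volume of the configurations with $U\le Nu$. There is a ground state energy $u_0$ such that

$$N^{-1}\log Q_N(u)\to\sigma(u), \tag{4}$$

where $\sigma$ is finite, concave and non-decreasing for $u>u_0$, and $\sigma=-\infty$ for $u<u_0$. For cubes with free boundaries this is [10, Theorem 3.3.12], which allows $o(1)$ changes in $\rho$ and $u$.

To pass to the torus, use a cube of side $L-1$ for the lower bound. For the upper bound, cut the torus open at a random place. By (2), at least half of the cuts sever only $O(N/L)$ interacting pairs, and so raise $U$ by at most $o(N)$. We put $\sigma(u_0)=\sigma(u_0+)$ and always take $e>u_0$.

We shall use the bounded differences inequality [11] several times. It says that a function of independent variables, which changes by at most $c_i$ when the $i$th is changed, deviates from its mean by more than $t$ with probability at most $2\exp(-2t^2/\sum c_i^2)$.

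The function $\sigma$ is strictly increasing. Indeed, $N$ independent uniform points have all distances greater than $a$ with probability at least $(1-Ca^d)^N$, and then $U\le C_aN$. Hence $\sigma(\infty)=1-\log\rho$. On the other hand, tile the torus by cubes of diameter between $a/2$ and $a$. With probability exponentially close to one, at least $ca^dN$ of them contain two points, whereas $U\le Nu$ allows only $Ca^\gamma N$. Taking $a$ small gives $\sigma(u)<\sigma(\infty)$, and concavity gives the claim.

For a probability density $f$ with kinetic energy $\kappa(f)=\frac12\int|v|^2f$, the entropy per particle found in [1] is

$$S(f)=-\int f\log f\,dv+\sigma(e-\kappa(f)). \tag{5}$$

Let $s(n)$ be the supremum of $S(f)$ over all $f$ with cell masses $n$, and let $s_{eq}$ be the unrestricted supremum. Let $P_\beta$ be the canonical distribution of the positions, and put

$$z_\alpha(\beta)=\int_{\Delta_\alpha}e^{-\beta|v|^2/2}dv,\qquad f_{n,\beta}(v)=\frac{n_\alpha}{z_\alpha(\beta)}e^{-\beta|v|^2/2}\quad(v\in\Delta_\alpha).$$

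We need the following form of the equivalence of ensembles, cf. [12].

**(I)** *The function $s$ is continuous, with values in $[-\infty,\infty)$, and $N^{-1}\log|\Gamma_{n^N}|\to s(n)$ whenever $n^N\to n$. Where $s(n)$ is finite, the supremum is attained at $f_n=f_{n,\beta(n)}$, with $\beta(n)>0$ continuous. Uniformly on each set $\{s(n)\ge s_*\}$, and for all $W\subset\Gamma_n$,*

$$|W|/|\Gamma_n|\le e^{o(N)}\,(P_{\beta(n)}\otimes f_n^{\otimes N})(W). \tag{6}$$

To prove this let $\zeta(\beta)=\max_u[\sigma(u)-\beta u]$ and

$$\Phi(n,\beta)=\beta e+\zeta(\beta)+\sum_\alpha n_\alpha\log(z_\alpha(\beta)/n_\alpha).$$

Gibbs' inequality gives $s(n)\le\Phi(n,\beta)$ for all $\beta>0$. Cutting the range of $U/N$ into short intervals and using (4), we see that the configurational partition function is at most $e^{N\zeta(\beta)+o(N)}$, locally uniformly in $\beta$. The density of $P_\beta\otimes f_{n,\beta}^{\otimes N}$ on $\Gamma_n$ is therefore at least $e^{-N\Phi(n,\beta)-o(N)}$. Thus

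$$|W|\le e^{N\Phi(n,\beta)+o(N)}(P_\beta\otimes f_{n,\beta}^{\otimes N})(W). \tag{7}$$

These bounds settle the case $\inf_\beta\Phi=-\infty$.

Suppose the infimum is finite. The function $\Phi$ is strictly convex in $\beta$. Its slopes are $\Phi'=e-\kappa(f_{n,\beta})-u$, where $u$ runs over the maximizers in $\zeta(\beta)$, and

$$\Phi(n,\beta)=-\int f_{n,\beta}\log f_{n,\beta}+\sigma(u)+\beta\Phi'. \tag{8}$$

Since $\sigma$ is strictly increasing, $u\to\infty$ as $\beta\to0$, so $\Phi'<0$ for small $\beta$. As $\beta\to\infty$, $f_{n,\beta}$ concentrates on finitely many spheres and the first term of (8) tends to $-\infty$. Hence $\Phi'>0$ for large $\beta$. There is thus a unique minimizer $\beta(n)$, and by strict convexity it persists and varies continuously near $n$. At $\beta(n)$ some slope vanishes, and (8) gives $\min_\beta\Phi=S(f_n)=s(n)$.

For the lower bound on the volume take $\beta'>\beta(n)$ and $f'=f_{n,\beta'}$, so that $e-\kappa(f')>u_0$. By Stirling's formula and the law of large numbers in each cell, the velocities with fractions $n^N$ and kinetic energy within $aN$ of $N\kappa(f')$ have volume at least $\exp N[-\int f'\log f'-\beta'a-o(1)]$. Multiply by $Q_N(e-\kappa(f')-a)$, and let $N\to\infty$, $a\to0$ and $\beta'\downarrow\beta(n)$. The result is $s(n)$. Finally, (6) follows from (7) and compactness.

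## 3. Going Beyond Autonomous Equations

One inequality needs no autonomy, and goes back in essence to Jaynes [13]. There are at most $(N+1)^J$ macrostates. Hence, by Liouville's theorem, for each $t$ and $\epsilon>0$ we have $S_B(X_t)\ge S_B(X)-\epsilon N$ outside an exponentially small fraction of any $\Gamma_n$. This is equally true of an ideal gas, whose velocities never change. Our first result replaces $-\epsilon N$ by a gain.

**(A) Strict increase.** *Fix the cells, numbers $s_*<s^*<s_{eq}$, and $\eta>0$. There is an $\epsilon>0$ with the following property. If $s_*N\le\log|\Gamma_n|\le s^*N$, then for all $X\in\Gamma_n$ outside a fraction $e^{-\epsilon N}$, the inequality*

$$S_B(X_t)\ge S_B(X)+\epsilon N \tag{9}$$

*holds in every interval $[T,T+1]$, $0\le T\le e^{\epsilon N}$, except on a set of times of measure at most $\eta$. Moreover the set of all $t>0$ at which (9) fails has asymptotic density at most $\eta$.*

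Our second result says that there is no corresponding inequality between two positive times, even close to equilibrium. Take any $u>u_0$, let $\beta$ be a slope of $\sigma$ at $u$, and put $e=u+d/(2\beta)$. Let $f_{eq}$ be the Maxwellian at inverse temperature $\beta$.

**(B) Failure of monotonicity.** *Let real numbers $s_1,\dots,s_m$ and $\delta>0$ be given. There are a smooth probability density $f_0$ with $|f_0/f_{eq}-1|\le\delta$, times $0<t_1<\dots<t_m$, and constants $h_0,c>0$ with the following property. Take any cells of mesh $h\le h_0$ and any macrostates $n^N$ converging to the cell masses of $f_0$. Then for all $X\in\Gamma_{n^N}$ outside a fraction $e^{-cN}$,*

$$\frac{S_B(X_{t_j})-S_B(X)}N=a_0+a_1(s_j+r_j),\qquad j=1,\dots,m, \tag{10}$$

*where $|r_j|\le\delta$, and $a_0,a_1\ge c$ may depend on $X$ but not on $j$.*

For $s_1=1$, $s_2=0$ and $\delta=1/4$, the entropy of a typical microstate falls by at least $cN/2$ between $t_1$ and $t_2$. Neither the times nor $c$ depend on $N$ or on the cells. The decrease therefore survives when the cells shrink to points, contrary to the conjecture of [1, 9].

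## 4. Short Times and Typical Configurations

Although the forces are unbounded, most particles move regularly for a short time, whatever the microstate.

**(II)** *Given $r\ge2$ and $\eta>0$ there are $K$ and $\tau\le1/K$ such that, for every $X\in\Omega$, all but $\eta N$ particles $i$ are tame in the following sense. At most $K$ particles come within distance $r$ of $x_i(0)$ during $[0,\tau]$. Throughout $[0,\tau]$ each of these has speed and acceleration at most $K$, and distance at least $1/K$ from all other particles.*

To see this, let $\ell_j$ be the length of the path of particle $j$ during $[0,\tau]$. By (2), $\sum\ell_j^2\le CN\tau^2$. Call $j$ fast if $\ell_j>\sqrt\tau$. There are at most $CN\tau$ fast particles, and their total path length is at most $CN\tau^{3/2}$. The $(r+3)$-neighborhood of their paths is covered by $CN\tau$ unit balls, so it initially contains at most $CN\sqrt\tau$ particles. Discard these.

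Discard also each $i$ for which the ball of radius $r+3$ about $x_i(0)$ initially contains more than $K_0$ particles, or a particle of speed above $K_0$, or two particles closer than $1/K_0$. The first condition removes at most $CN/K_0$ particles, by the bound on the number of pairs. By (2), at most $CN/K_0^2$ particles have such a speed or such a neighbor, so the other two conditions also remove at most $CN/K_0$. Choose $K_0$ large, and then $\sqrt\tau\le1/(4K_0)$ small, so that at most $\eta N$ particles are discarded.

Let $i$ be retained, and let $j$ come within $r$ of $x_i(0)$. Then neither $j$ nor any particle with which it interacts is fast, and all of them start within $r+3$ of $x_i(0)$. They number at most $K_0$ and stay at least $1/(2K_0)$ apart. This bounds the force on $j$, and hence its speed, and proves (II).

For a tame particle and $0\le t\le\tau$ it follows that

$$|F_i(t)-F_i(0)|\le C_Kt,\qquad |v_i(t)-v_i(0)-tF_i(t)|\le C_Kt^2. \tag{11}$$

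We turn to the configurations. Call $i$ *free* if $\nabla\phi(x_{ij})=0$ for all $j\ne i$, and let $q$ be the fraction of free particles. Call a pair *isolated* if $|x_{ij}|<1$ and no third particle is within distance 3 of its midpoint. With $F_i^1$ the first component of the force, put

$$\chi(k)=N^{-1}\sum_i e^{\mathrm{i}kF_i^1}.$$

**(III)** *Let $\beta$ range over a compact subset of $(0,\infty)$. Each of the following holds for all configurations with $U\le Ne$, apart from a set of $P_\beta$-probability at most $e^{-cN}$.*

*(a) Given a nonempty open set $O\subset\{0<|x|<1\}$, there is $p>0$ such that $q\ge p$ and at least $pN$ isolated pairs have $\pm x_{ij}\in O$.*

*(b) Given $\eta>0$, there is $k_0$ such that $|\chi(k)-q|\le\eta$ for any fixed $k$ with $|k|\ge k_0$.*

For the proof fix $\ell\ge20$ with $\rho\ell^d\ge4$. Tile the torus by equal cubes $Q$ of side between $\ell$ and $2\ell$, the number along an edge being a multiple of 4. Let $Q'$ and $Q''$ be the concentric cubes with three and five times the side. Call $Q$ crowded if $Q''$ contains more than $K$ particles. When $U\le Ne$, the crowded cubes contain at most $CN/K$ particles in all, by (2).

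Sort the cubes into $4^d$ classes by their coordinates modulo 4. For a given class, condition on the labels of the particles in each $Q'$ and on the positions of all remaining particles. The configurations in these $Q'$ are then independent, and it is determined which $Q$ of the class are crowded.

For an uncrowded $Q$ with $\nu$ particles in $Q'$, the conditional density is a normalized product of at most $K^2$ factors $e^{-\beta\phi}$, which are bounded and continuous. In coordinates centered on $Q$, it depends continuously in $L^1$ on $\beta$, on the side, and on the positions in $Q''\setminus Q'$. For each $\nu\le K$ these densities therefore lie in a compact subset of $L^1$, whose members are almost everywhere positive on $(Q')^\nu$.

Let $Y_Q$ be a function of the configuration in $Q'$, bounded by $K$ when $Q$ is uncrowded. Apply the bounded differences inequality in each class. It shows that, for any $a>0$, the sum of $Y_Q$ over the uncrowded cubes is within $aN$ of the sum of its conditional means, outside a set of probability $e^{-cN}$.

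For (a), let $Y_Q$ indicate that $Q$ contains both a free particle and the midpoint of an isolated pair with $\pm x_{ij}\in O$. For $3\le\nu\le K$ this event contains a fixed set of positive volume: put the pair at the center, one particle at distance 5 on one side, and the rest in a unit ball at distance 5 on the other. By compactness its conditional probability is at least some $p_1>0$.

Cubes with at most two particles contain at most $N/2$ particles, and for large $K$ crowded cubes contain at most $N/4$. So at least $N/(4K)$ uncrowded cubes have $\nu\ge3$, and (a) follows with $p=p_1/(8K)$.

For (b), let $Y_Q$ be the sum of $e^{\mathrm{i}kF_i^1}$ over the particles in $Q$ that are not free. Then $\chi(k)-q=N^{-1}\sum_QY_Q$. Choose $K$ so that the crowded cubes contribute at most $\eta/3$.

On the set where $\nabla\phi(x_{ij})\ne0$, fix all variables except the direction $\omega$ of $x_j-x_i$. Then $F_i^1$ is a constant plus a nonzero multiple of $\omega^1$, and $\omega^1$ has a density because $d\ge2$. Thus, for any integrable density of the positions, the law of $F_i^1$ on the event that $i$ is not free is absolutely continuous. By the Riemann–Lebesgue lemma the conditional mean of $Y_Q$ tends to zero as $|k|\to\infty$. The convergence is uniform on compact subsets of $L^1$, and this proves (b).

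## 5. The Strict Increase of the Entropy

If the entropy has not grown, Liouville's theorem forces $X_t$ to be nearly typical of its current macrostate. We shall find an observable which, for such microstates, is close to zero but has a positive time derivative. A trajectory can spend little time in that condition.

The use of observables that couple positions to velocities is borrowed from the proofs that stationary states with exchangeable velocities are Gibbsian [14]. Those works add noise to the dynamics to obtain the exchangeability. Here its place is taken by the assumption that the entropy has not increased.

**The observable.** Fix $s'$ with $s^*<s'<s_{eq}$, and let $\mathcal K=\{n: s_*-2\le s(n)\le s'\}$. By (I), $\mathcal K$ is compact, and so are the corresponding sets of $\beta(n)$ and of $f_n$. None of these $f_n$ is Gaussian. For otherwise $e^{\beta(n)|v|^2/2}f_n$, which takes finitely many values, would be constant. Then $s(n)$ would equal the function $\Phi$ for a single cell, which is at least $s_{eq}$.

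For any non-Gaussian probability distribution $f$ there is a $\psi\in C_c^\infty$ with

$$\int\psi f=0,\qquad\int v\psi f=0,\qquad w:=\int f\,\nabla\psi\ne0.$$

If there were not, each derivative of $f$ would be, as a distribution, a linear combination of $f,v^1f,\dots,v^df$. Then $f$ would be smooth and positive with $\log f$ quadratic.

Choose $\psi_0\in C_c^\infty$ with $\int\psi_0f=1/2$, and set $\Psi(v,v')=\psi(v)\psi_0(v')-\psi_0(v)\psi(v')$. This function is antisymmetric, and under $f\otimes f$

$$\mathbb E\,(\nabla_v-\nabla_{v'})\Psi=w,\qquad \mathbb E\,(v-v')\Psi=0. \tag{12}$$

Next take $b(x)=\theta(|x|)\,w\cdot x$, with $\theta$ smooth and supported in a subinterval of $(0,1)$ where the radial derivative of $\phi$ does not vanish. We can arrange that $-b\,w\cdot\nabla\phi$ is nonnegative everywhere and at least 1 on a nonempty open set $O$.

Let $0\le\xi\le1$ be smooth, equal to 0 for $|x|\le2$ and to 1 for $|x|\ge3$. For a pair with midpoint $\bar x_{ij}$ put $\xi_{ij}=\prod_{k\ne i,j}\xi(x_k-\bar x_{ij})$. Our observable is

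$$A(X)=\frac1N\sum_{i<j}\xi_{ij}\,b(x_{ij})\,\Psi(v_i,v_j). \tag{13}$$

A pair that contributes to (13) interacts with no third particle. Hence $dA/dt=B$, where

$$\begin{aligned}B={}&\frac1N\sum_{i<j}\xi_{ij}\big[-b\,\nabla\phi\cdot(\nabla_v-\nabla_{v'})\Psi+\Psi\,(v_i-v_j)\cdot\nabla b\big]\\&+\frac1N\sum_{i<j}\sum_{k\ne i,j}b\,\Psi\,\Big(v_k-\frac{v_i+v_j}2\Big)\cdot\nabla_{x_k}\xi_{ij}.\end{aligned} \tag{14}$$

Here $b,\phi$ are evaluated at $x_{ij}$ and $\Psi$ at $(v_i,v_j)$.

Only *active* pairs contribute to (13) and (14), namely those with $|x_{ij}|<1$ and no third particle within 2 of the midpoint. Active pairs are disjoint and their midpoints are at least $3/2$ apart. So each $k$ occurs in a bounded number of terms of the second sum. If $\nu_{ij}$ counts the particles within 3 of $\bar x_{ij}$, the bound on the number of pairs gives $\sum_{\rm active}\nu_{ij}^2\le CN$.

**Continuity in time.** Write $B=N^{-1}\sum B_k$, sharing each term of the first sum between its two particles and assigning each term of the second sum to $k$. Since $\Psi$ has compact support, $|B_k|\le C(1+|v_k|)$. Also $B_k$ depends only on the particles within distance 6 of $x_k$, and it is Lipschitz in their coordinates when their number and speeds are bounded.

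Apply (II) with $r=7$ and tolerance $\eta'$, and use (2) for the particles that are not tame. This gives

$$|B(X_t)-B(X)|\le C_Kt+C\sqrt{\eta'},\qquad 0\le t\le\tau. \tag{15}$$

Thus $B(X_t)$ is uniformly continuous in $t$, uniformly in $N$ and in $X\in\Omega$.

**Typical values.** Fix positions with $U\le Ne$ that satisfy (IIIa). Let the velocities be independent, with a common law $f'$ weakly close to $f$. By antisymmetry $A$ has mean zero. By bounded differences, $|A|\le\delta$ with probability $1-e^{-cN}$, for any $\delta>0$.

In the second sum of (14) replace $v_k$ by $v_k1_{|v_k|\le V}$. On $\Omega$ this changes $B$ by at most $C/V$, which is below $p/8$ for large $V$. The modified sum has mean zero, by antisymmetry in $v_i,v_j$. By (12) and (IIIa), the first sum has mean at least $p$ when $f'=f$, and at least $3p/4$ for $f'$ in a weak neighborhood of $f$. This neighborhood does not depend on $\delta$.

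Changing one velocity changes the modified $NB$ by at most $C_V(1+\nu_{ij})$ if the particle belongs to the active pair $i,j$, and by at most $C_V$ otherwise. The squares of these bounds sum to $O(N)$. Hence the event that $X\in\Omega$ and $B<p/2$ is exponentially unlikely.

Cover the $f_n$, $n\in\mathcal K$, by finitely many such neighborhoods. We obtain observables $A^{(1)},\dots,A^{(R)}$ with derivatives $B^{(l)}$, and we let $p$ be the least of their constants. Put

$$G_\delta=\{X\in\Omega:\ |A^{(l)}|\le\delta\text{ and }B^{(l)}\ge p/2\text{ for some }l\}.$$

By (6), for every $\delta>0$ there is $c>0$ such that

$$|\Gamma_n\setminus G_\delta|\le e^{-cN}|\Gamma_n|\qquad(n\in\mathcal K). \tag{16}$$

**Time spent in $G_\delta$.** By (15) there is a $\tau_0$, the inverse of an integer, such that each $B^{(l)}$ varies by at most $p/4$ in any time interval of length $\tau_0$. If $B^{(l)}\ge p/2$ somewhere in such an interval, then $A^{(l)}$ increases at a rate at least $p/4$ throughout it. It therefore lies in $[-\delta,\delta]$ for a time at most $8\delta/p$.

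So every trajectory in $\Omega$ spends a time at most $8R\delta/(p\tau_0)$ in $G_\delta$ during any unit interval. We fix $\delta$ so that this is at most $\eta/2$, which also fixes $c$ in (16).

**Liouville's theorem.** Let $\Gamma$ be the initial macrostate in (A). Take $\epsilon<\min(1,c,s'-s^*)/5$ and set

$$W=\{X\in\Omega\setminus G_\delta:\ S_B(X)<\log|\Gamma|+\epsilon N\}.$$

By (I), a macrostate meeting $W$ either has volume below $e^{-N}|\Gamma|$ or belongs to $\mathcal K$. Therefore

$$|W|\le(N+1)^J\big(e^{-N}+e^{(\epsilon-c)N}\big)|\Gamma|\le e^{-3\epsilon N}|\Gamma|.$$

The flow preserves volume, so at each time at most a fraction $e^{-3\epsilon N}$ of $\Gamma$ lies in $W$. The time spent in $W$ during $[0,e^{\epsilon N}+1]$ thus has mean at most $2e^{-2\epsilon N}$ over $\Gamma$. It exceeds $\eta/2$ on a fraction at most $4\eta^{-1}e^{-2\epsilon N}$.

Likewise the asymptotic fraction of time spent in $W$ exists almost everywhere, by Birkhoff's theorem, and has mean at most $e^{-3\epsilon N}$ over $\Gamma$. It exceeds $\eta/2$ on a fraction at most $2\eta^{-1}e^{-3\epsilon N}$. Since (9) can fail only when $X_t\in G_\delta\cup W$, (A) is proved.

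The jumps of $f_n$ at the cell boundaries play no role in the estimates. The constants $\delta$ and $c$ depend on the cells only through a weakly compact set of non-Gaussian distributions containing the $f_n$, and an interval containing the $\beta(n)$.

## 6. The Failure of Monotonicity

We first describe the mechanism. Let $f_0$ be a Maxwellian with ripples of short wavelength. Over short times each velocity is shifted by $tF_i$. This erases a ripple except among the free particles, so its amplitude is multiplied by $q$, and finer ripples are damped earlier.

A fine ripple costs less entropy where the underlying density is higher. A weak coarse ripple can therefore raise the entropy, if its crests lie where the fine ripples are strongest. When the coarse ripple is damped in its turn, the entropy falls. We now prove this.

**The initial state.** Let $\langle\cdot\rangle$ denote the mean of a $2\pi$-periodic function, and let $D(G)=\langle G\log G\rangle$. For an integer $R\ge3$ put $\omega_l=R^{m-l}$ and

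$$y(x)=\cos\omega_0x+\sum_{l=1}^{m-1}\cos(\omega_0+\omega_l)x,\qquad g=1+\epsilon y+\epsilon^3\sum_{l=1}^{m-1}(s_l-s_{l+1})\cos\omega_lx. \tag{17}$$

The constants in the $O(\cdot)$ terms below do not depend on $R$ or $\epsilon$. We take $\epsilon$ small, so that in particular $\frac12\le g\le\frac32$.

Use (IIIa) with a set $O$ on which $\nabla\phi\ne0$. It gives $p\le q\le1-p$, with $p$ independent of $\epsilon$. Take $k_0$ from (IIIb) with $\eta=\epsilon^6$. By (II) there is $k_1>0$ such that $|\chi(k)-1|\le\epsilon^6$ on $\Omega$ whenever $|k|\le k_1$.

Now fix $R\ge\max(3,k_0/k_1)$, and put $\theta_0=0$ and $\theta_j=k_1R^{j-m}$ for $1\le j\le m$. For $j\ge1$ we then have

$$\omega_l\theta_j\ge k_0\quad(l<j),\qquad\omega_l\theta_j\le k_1\quad(l\ge j). \tag{18}$$

The initial density and the times are

$$f_0(v)={\rm const}\cdot f_{eq}(v)\,g(v^1/\lambda),\qquad t_j=\lambda\theta_j, \tag{19}$$

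with $\lambda$ small. Write $\Gamma=\Gamma_{n^N}$.

We shall use (IIIb) for the finitely many $k\ge k_0$ that are products of a $\theta_j$ and a frequency of $g$. Fix $0<\vartheta\le\epsilon^{12}$ so that the exceptional sets in these uses of (IIIb), and in (IIIa), have probability at most $e^{-3\vartheta N}$.

The sign $\approx$ will mean equality up to an error that vanishes, uniformly in the microstate, when first $N\to\infty$, then $h\to0$, and then $\lambda\to0$. At the end $\lambda$ and $h_0$ are fixed so that all these errors are small compared with $\vartheta$.

**The evolved ensemble.** Let $I(\cdot|\cdot)$ denote relative entropy. Eq. (5) can be rewritten as

$$S(f)=S(f_{eq})-I(f|f_{eq})+\Big[\sigma(e-\kappa(f))-\sigma(u)+\beta\Big(\kappa(f)-\frac d{2\beta}\Big)\Big]. \tag{20}$$

The bracket is nonpositive by concavity. Hence $s_{eq}=S(f_{eq})=\beta e+\zeta(\beta)+\frac d2\log(2\pi/\beta)$. Since $u>u_0$, the bracket is also $O(|\kappa(f)-d/2\beta|)$ when this difference is small.

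As $\lambda\to0$, a periodic function of $v^1/\lambda$ may be replaced by its mean when integrated against $f_{eq}$ or $|v|^2f_{eq}$. So $S(f_0)\approx s_{eq}-D(g)$. By (I), $N^{-1}\log|\Gamma|$ is at least this quantity, up to an error $\approx0$.

On $\Gamma$ we have $N^{-1}\sum\log g(v_i^1/\lambda)\approx D(g)$, since $\log g$ is bounded and Lipschitz. For tame particles (11) gives

$$v_i^1(0)/\lambda=v_i^1(t_j)/\lambda-\theta_jF_i^1(t_j)+O(C_K\lambda\theta_j^2).$$

The fraction of particles that are not tame can be made arbitrarily small by taking $\lambda$ small. Therefore, for every $X\in\Gamma$ and $0\le j\le m$, the point $X_{t_j}$ lies in

$$W_j=\Big\{X\in\Omega:\ \frac1N\sum_i\log g(v_i^1/\lambda-\theta_jF_i^1)\ge D(g)-\vartheta\Big\}.$$

Define a probability measure $\mu_j$ as follows. The positions have law $P_\beta$. Given the positions, the velocities are independent, with densities proportional to $f_{eq}(v)\,g(v^1/\lambda-\theta_jF_i^1)$. Each normalizing factor is $\approx1$.

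On $W_j$ the density of $\mu_j$ is at least $\exp N[-s_{eq}+D(g)-\frac32\vartheta]$, which exceeds $e^{-2\vartheta N}/|\Gamma|$. By Liouville's theorem, for any set $W$,

$$\frac{|\{X\in\Gamma:X_{t_j}\in W\}|}{|\Gamma|}\le\frac{|W\cap W_j|}{|\Gamma|}\le e^{2\vartheta N}\mu_j(W). \tag{21}$$

Taking $j=0$, we see that the conclusions of (III) hold initially, outside a fraction $Ce^{-\vartheta N}$ of $\Gamma$.

**The entropy at time $t_j$.** Given the positions, let $\bar n$ be the mean of $n(X)$ under $\mu_j$, and let $\alpha(i)$ be the cell of $v_i$. For any fixed $n$, the inequality of arithmetic and geometric means gives $\mathbb E\prod_i(n_{\alpha(i)}/\bar n_{\alpha(i)})\le1$. On the event $n(X)=n$ the product equals $e^{NI(n|\bar n)}$. Hence

$$\mu_j\{I(n(X)|\bar n)>4\vartheta\}\le(N+1)^Je^{-4\vartheta N}.$$

By (21), outside a fraction $e^{-\vartheta N}$ of $\Gamma$, the macrostate $n=n(X_{t_j})$ satisfies $I(n|\bar n)\le4\vartheta$, with $\bar n$ computed from the positions at time $t_j$.

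Put $f=f_{n,\beta}$ and $\bar f=f_{\bar n,\beta}$, so that $I(f|\bar f)\le4\vartheta$, and let

$$G_j(x)=\frac1N\sum_ig(x-\theta_jF_i^1(t_j)). \tag{22}$$

These functions lie in a fixed compact family of trigonometric polynomials with values in $[\frac12,\frac32]$. Thus $\bar f/f_{eq}\approx G_j(v^1/\lambda)$ uniformly on $|v|\le1/h$, and $\frac13\le\bar f/f_{eq}\le2$ everywhere. It follows that

$$I(\bar f|f_{eq})\approx D(G_j),\qquad\kappa(\bar f)\approx d/2\beta.$$

We pass from $\bar f$ to $f$ with constants independent of the cells. Pinsker's inequality gives

$$I(f|f_{eq})=I(f|\bar f)+\int f\log(\bar f/f_{eq})=I(\bar f|f_{eq})+O(\sqrt\vartheta).$$

For $|a|\le\beta/2$, the entropy inequality and $\bar f\le2f_{eq}$ give

$$a[\kappa(f)-\kappa(\bar f)]\le I(f|\bar f)+\log\int\bar f\,e^{a(|v|^2/2-\kappa(\bar f))}\le4\vartheta+Ca^2.$$

With $a=\pm\sqrt\vartheta$ this yields $\kappa(f)-\kappa(\bar f)=O(\sqrt\vartheta)$.

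Now $S(f)\le s(n)\le\Phi(n,\beta)=s_{eq}-I(f|f_{eq})$. By (20) the two sides differ by $O(\sqrt\vartheta)$. Using (I) we conclude that

$$N^{-1}S_B(X_{t_j})=s_{eq}-D(G_j)+O(\epsilon^6),\qquad 0\le j\le m. \tag{23}$$

**Evaluation.** We have $G_0=g$. By (22), $G_j$ is obtained from $g$ by multiplying the Fourier coefficient at frequency $\omega$ by $\chi(-\omega\theta_j)$, evaluated at time $t_j$. By (11) this factor is $\approx$ its value at time 0. From (18) and (IIIb) we find, for $j\ge1$ and with $q$ the initial fraction of free particles,

$$G_j=1+\epsilon qy+\epsilon^3w_j+O(\epsilon^6),$$

$$w_j=q\sum_{1\le l<j}(s_l-s_{l+1})\cos\omega_lx+\sum_{j\le l<m}(s_l-s_{l+1})\cos\omega_lx.$$

Since $\langle w_j\rangle=\langle w_jy\rangle=0$, Taylor's formula gives

$$\begin{aligned}D(G_j)&=D(1+\epsilon qy)+\epsilon^3\langle w_j\log(1+\epsilon qy)\rangle+O(\epsilon^6)\\&=D(1+\epsilon qy)-\tfrac12\epsilon^5q^2\langle w_jy^2\rangle+O(\epsilon^6).\end{aligned} \tag{24}$$

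Because $R\ge3$, no power of $R$ is the difference of two others. The frequency $\omega_l$, $l\ge1$, therefore arises in $y^2$ only from the product of $\cos\omega_0x$ and $\cos(\omega_0+\omega_l)x$. Hence $\langle y^2\cos\omega_lx\rangle=\frac12$, and

$$\langle w_jy^2\rangle=\tfrac12\big[q(s_1-s_j)+s_j-s_m\big].$$

Substituting in (24) and (23), and using $\langle y^2\rangle=m/2$, we obtain

$$\frac{S_B(X_{t_j})-S_B(X)}N=a_0+a_1s_j+O(\epsilon^6),$$

where $a_0$ does not depend on $j$ and

$$a_0=\tfrac14m(1-q^2)\epsilon^2+O(\epsilon^3),\qquad a_1=\tfrac14q^2(1-q)\epsilon^5. \tag{25}$$

Since $p\le q\le1-p$, we may choose $\epsilon$ at the outset so small that $a_0,a_1$ have positive lower bounds and the error is at most $\delta a_1$. The exceptional fraction of $\Gamma$ is at most $Ce^{-\vartheta N}$. This proves (B).

## 7. Concluding Remarks

The two results separate two forms of the second law. The comparison with the initial macrostate holds for a dense fluid, strictly and at most times, without a kinetic equation. The comparison between two later times does not hold in general, so the hypothesis of autonomy in [1, 2] cannot simply be dropped.

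The example also shows where the argument for the conjecture fails. It was supposed in [9] that a typical microstate remains typical of its current macrostate as far as its future is concerned. In (B), with $s_1>s_2$, the point $X_{t_1}$ goes on to lose an extensive amount of entropy. By Liouville's theorem only an exponentially small fraction of its macrostate does so. What distinguishes $X_{t_1}$ is the correlation between velocities and forces expressed by $W_1$, which $f$ and $E$ do not record.

The results have limits. The constant in (A) is not explicit and depends on the cells, and (A) does not say that equilibrium is reached. The decrease in (B), though extensive, is small per particle and takes place on a microscopic time scale. It does not exclude monotonicity on kinetic or hydrodynamic scales, or for the Maxwellian initial data simulated in [9].

We have not treated spatially varying macrostates or hard spheres. For hard spheres there are no forces between collisions, so the mechanism of section 6 is absent. Our methods do not decide whether Resibois' entropy [4] is monotone under the exact hard sphere dynamics.
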